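# Stable multistability of any order in anti-directional couplers with gain and loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Kerr coupler with an amplifying positive-index core and a lossy negative-index core can hold any prescribed number of dynamically stable states at a single input intensity. The input can be arbitrarily weak and the amplification in each state arbitrarily large, without lasing. For identical Kerr coefficients and balanced gain and loss, the amplification approaches its upper bound on the logarithmic scale. When the gain dominates and only the negative-index core is nonlinear, the output levels are equally spaced, and an exponentially weak signal switches any level to any other.

---

Waveguides with separated gain and loss, notably $\mathcal{PT}$-symmetric couplers, offer many ways to steer light [1]. If one core is made of a positive-index material (PIM) and the other of a negative-index material (NIM), the cores carry energy in opposite directions. Such an anti-directional coupler (ADC) has distributed feedback and a multivalued response [2]. Govindarajan, Malomed and Lakshmanan [3] offset the NIM loss by gain in the PIM core. Their steady-state computations gave switching intensities down to $\sim10^{-4}$ and transmissivities up to $\sim10^5$.

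Related studies have addressed the spectra [4] and lasing [5] of ADCs, and low-threshold steady-state switching in $\mathcal{PT}$-symmetric gratings [6]. However, a steady branch can store information only if it is stable in time. In gratings, branches of negative slope are unstable [7], and upper branches often pulsate [8,9]. We know of no proof of stable multistability in an ADC.

Here we give two such proofs. In both, the number of states, the amplification and the inverse input intensity can be made arbitrarily large together.

The model is

$$i(\partial_t+\partial_z)\Psi_++\gamma_1|\Psi_+|^2\Psi_++\kappa\Psi_-+(\delta/2-i\chi_1)\Psi_+=0,\tag{1}$$

$$i(\partial_t-\partial_z)\Psi_-+\gamma_2|\Psi_-|^2\Psi_-+\kappa\Psi_++(\delta/2+i\chi_2)\Psi_-=0,\tag{2}$$

with $\Psi_+(0,t)=\Psi_0$ and $\Psi_-(L,t)=0$. Its steady form is that of Ref. [3]. Unequal group velocities are reduced to this form by using a retarded time. The transmissivity and reflectivity are $\mathcal T=|\Psi_+(L)/\Psi_0|^2$ and $\mathcal R=|\Psi_-(0)/\Psi_0|^2$.

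We call a steady state *stable* if all small perturbations respecting the boundary conditions decay exponentially under the full nonlinear equations. Smallness refers to the $H^1$ norm in Theorem 1 and to the maximum norm in Theorem 2.

First, we explain why a low threshold alone is not enough. Put $g=(\chi_1-\chi_2)/2$. Modes $\propto e^{\lambda t}$ of the dark state $\Psi_\pm=0$ obey the distributed-feedback condition [5,10]

$$\cosh\Lambda L+(s/\Lambda)\sinh\Lambda L=0,\qquad s=\lambda-g-i\delta/2,\qquad \Lambda^2=s^2+\kappa^2 .$$

For $\kappa=1$ and $L=2$, it is solved by $\Lambda L=r+i\theta$ and $sL=2i\cosh\Lambda L$, provided that $\cosh r\sin\theta=r/2$ and $\sinh r\cos\theta=-\theta/2$. Taking $\theta\in(\pi/2,\pi)$ from the first relation, the second has a root $r\approx1.19$ between $1.1$ and $1.2$. Then

$$\operatorname{Re}\lambda=g-\tfrac12r\tanh r\approx g-0.49 .$$

This agrees with the critical gain $\approx0.5$ found in Ref. [3]. The example $\chi_1=4$, $\chi_2=2$ given there has $g=1$, so its dark state is unstable.

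We now take balanced gain and loss, $\chi_1=\chi_2=\chi$. This coupler cannot lase, since without input $\int e^{-2\chi z}(|\Psi_+|^2+|\Psi_-|^2)\,dz$ does not increase. In a steady state $e^{-2\chi z}(|\Psi_+|^2-|\Psi_-|^2)$ is constant, so

$$e^{-2\chi L}\mathcal T+\mathcal R=1,\qquad \mathcal T\le e^{2\chi L}.\tag{3}$$

**Theorem 1.** *Let $\chi_1=\chi_2=\chi$ and $\gamma_1=\gamma_2=\gamma>0$. Fix $N\ge1$ and $0<\eta<1$. For every sufficiently large $\chi L$, and all $\kappa L$ above a bound depending on $\chi L$, there is a mismatch $\delta$ such that, at the input*

$$|\Psi_0|^2=\frac{e^{-2(1-\eta)\chi L}}{2\gamma\kappa^3L^4},$$

*the coupler has $N$ distinct stable states with $\mathcal T\ge e^{2(1-\eta)\chi L}$. It also has a stable "off" state, whose transmissivity tends to zero as $\kappa L\to\infty$.*

By Eq. (3), the factor $1-\eta$ in the amplification cannot be replaced by any number above 1.

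To prove the theorem, we tune the input to a band edge, where the envelope obeys a nonlinear Schrödinger equation [11]. Set

$$b=\chi L,\quad \varepsilon=\frac1{2\kappa L},\quad x=\frac zL,\quad \tau=\frac{\varepsilon t}L,\quad f=e^{2bx},\quad \delta=-2\kappa-\frac{\mu}{\kappa L^2},$$

with $\mu>0$, and write $\Psi_\pm^*=(\varepsilon/\gamma L)^{1/2}e^{bx}u_\pm$. With a prime for $\partial_x$, Eqs. (1) and (2) become exactly

$$i\partial_\tau u_\pm=\mp\frac i\varepsilon u_\pm'+\frac{u_\mp-u_\pm}{2\varepsilon^2}+(f|u_\pm|^2-\mu)u_\pm .\tag{4}$$

The boundary data are $|u_+(0)|=2\varepsilon h$ and $u_-(1)=0$, where $|\Psi_0|^2=h^2/(2\gamma\kappa^3L^4)$.

Put $u_\pm=p\mp i\varepsilon q$. Then $\mathcal T=e^{2b}|q(1)|^2/h^2$, and steady states satisfy

$$p'=q+O(\varepsilon^2),\qquad q'=(f|p|^2-\mu)p+O(\varepsilon^2).$$

The limit problem is

$$\phi''+\mu\phi=f\phi^3,\qquad \phi(0)=\phi(1)=0 .\tag{5}$$

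Self-trapping by a growing defocusing coefficient, as in Eq. (5), is known from Ref. [12].

For a real solution $\phi$, let $V=f\phi^2$. Define the Dirichlet operators $\mathcal L_+=-\partial_x^2-\mu+3V$ and $\mathcal L_-=-\partial_x^2-\mu+V$, and consider

$$\mathcal L_+X=\omega Y,\qquad \mathcal L_-Y=\omega X .\tag{6}$$

Write $\langle X,Y\rangle=\int_0^1X^*Y\,dx$ and $[X,Y]=X'(0)Y'(0)+X'(1)Y'(1)$. We call a solution with $\phi'(0)>0$ *admissible* if the following hold.

- **(a)** Every nonzero eigenvalue of (6) is real, with a one-dimensional eigenspace, and its real eigenfunction satisfies $\langle X,Y\rangle[X,Y]>0$.
- **(b)** $\mathcal L_+$ is invertible, and $X_0=\mathcal L_+^{-1}\phi$ satisfies $\langle X_0,\phi\rangle>0$ and $[X_0,\phi]>0$.

These sign conditions say that radiation through the ports damps every mode, including those of negative energy.

**Lemma 1.** *Fix $b$, $\mu$, an admissible $\phi$, and $h>h_\phi:=[\phi,\phi]/(2\phi'(0))$. For all small $\varepsilon$, Eq. (4) has a stable state with $(p,q)=(\phi,\phi')+O(\varepsilon)$, up to a constant phase. The same holds for $\phi=0$ and any $h>0$, if $2\mu/\pi^2$ is not an integer.*

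*Proof.* **Step 1: the steady state.** Integrate from $x=1$ with $q(1)=\phi'(1)+\varepsilon\nu$, $\nu$ real, and $p(1)=-i\varepsilon q(1)$. Then

$$p=\phi+\varepsilon\big(\nu\zeta_+-i\phi'(1)\zeta_-\big)+O(\varepsilon^2).$$

Here $\zeta_\pm$ solve the differential equations $\mathcal L_\pm\zeta_\pm=0$, with $(\zeta_+,\zeta_+')=(0,1)$ and $(\zeta_-,\zeta_-')=(1,0)$ at $x=1$. Invertibility of $\mathcal L_+$ gives $\zeta_+(0)\ne0$. The Wronskian of $\zeta_-$ and $\phi$ gives $\zeta_-(0)=\phi'(1)/\phi'(0)$. Hence

$$u_+(0)=\varepsilon(\alpha-2ih_\phi)+O(\varepsilon^2),\qquad \alpha=\nu\zeta_+(0).$$

We can therefore solve $|u_+(0)|=2\varepsilon h$ with $\alpha\to2(h^2-h_\phi^2)^{1/2}>0$. The branch turns back at $h=h_\phi+o(1)$, its switch-down threshold.

For $\phi=0$ the same argument gives $u_+(0)=\varepsilon\alpha+O(\varepsilon^2)$. In that case (a) holds for the sine eigenfunctions, and $\omega=0$ is not an eigenvalue.

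**Step 2: linearization.** Perturb $u_\pm$ by $U_\pm e^{-i\omega\tau}+W_\pm^*e^{i\omega^*\tau}$, with $U_\pm=U\mp i\varepsilon Q$ and $W_\pm=W\pm i\varepsilon S$. This gives

$$\begin{aligned}U'&=(1+\varepsilon^2\omega)Q-\tfrac{i\varepsilon}2(F_+-F_-),&Q'&=-\omega U+\tfrac12(F_++F_-),\\ W'&=(1-\varepsilon^2\omega)S+\tfrac{i\varepsilon}2(G_+-G_-),&S'&=\omega W+\tfrac12(G_++G_-),\end{aligned}\tag{7}$$

where

$$F_\pm=(2f|u_\pm|^2-\mu)U_\pm+fu_\pm^2W_\pm,\qquad G_\pm=(2f|u_\pm|^2-\mu)W_\pm+fu_\pm^{*2}U_\pm .$$

At $x=0$ we have $U=i\varepsilon Q$ and $W=-i\varepsilon S$. At $x=1$ both signs are reversed.

Let $\mathbf U=(U,\varepsilon Q)$ and $\mathbf W=(W,\varepsilon S)$, with $L^2$ norm $\|\cdot\|$. Let $B_U=|Q(0)|^2+|Q(1)|^2$ and $B_W=|S(0)|^2+|S(1)|^2$. Integrating $\operatorname{Im}(U^*Q)'$ and $\operatorname{Im}(W^*S)'$ yields

$$\varepsilon B_U+\operatorname{Im}\omega\,\|\mathbf U\|^2=\varepsilon B_W+\operatorname{Im}\omega\,\|\mathbf W\|^2=I,\qquad I=\tfrac12\operatorname{Im}\sum_\pm\int fu_\pm^2U_\pm^*W_\pm\,dx .\tag{8}$$

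Thus $|I|\le C\|\mathbf U\|\|\mathbf W\|$, with constants independent of $\varepsilon$ throughout Steps 2–5.

Suppose that eigenvalues with $\operatorname{Im}\omega\ge0$ exist along a sequence $\varepsilon\to0$. By (8), $\operatorname{Im}\omega$ is bounded. By the symmetry $(\omega,\mathbf U,\mathbf W)\to(-\omega^*,\mathbf W^*,\mathbf U^*)$, we may take $\operatorname{Re}\omega\ge0$. Passing to subsequences leaves three cases.

**Step 3: $\omega$ has a finite nonzero limit.** Normalize the data at $x=0$. Then $X=U+W$ and $Y=U-W$ converge to an eigenfunction of (6), which we may take real. Moreover, $\|\mathbf U\|^2-\|\mathbf W\|^2\to\langle X,Y\rangle$ and $B_U-B_W\to[X,Y]$. By (8) and (a),

$$\operatorname{Im}\omega=-\varepsilon\,\frac{B_U-B_W}{\|\mathbf U\|^2-\|\mathbf W\|^2}<0,\tag{9}$$

a contradiction.

**Step 4: $\omega\to0$.** We can normalize so that $X\to0$ and $Y\to\phi$. Since $\mathcal L_+$ is invertible, (7) gives, uniformly in $x$,

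$$(X,\,Q+S)=\omega(X_0,X_0')+o(\omega)+O(\varepsilon).$$

The linearized power balance of Eq. (4) reads

$$\omega\sum_\pm\int(u_\pm^*U_\pm+u_\pm W_\pm)\,dx=-\frac i\varepsilon\Big\{(u_+^*U_++u_+W_+)\big|_{x=1}+(u_-^*U_-+u_-W_-)\big|_{x=0}\Big\}.$$

The first boundary term is $4\varepsilon^2\phi'(1)(Q+S)(1)+o(\varepsilon^2)=o(\varepsilon^2)$. Since $\operatorname{Re}u_-(0)=\varepsilon\alpha+O(\varepsilon^2)$, the second is $2i\varepsilon^2\alpha\phi'(0)+o(\varepsilon^2)$. The left side is $2\omega(\langle\phi,X\rangle+O(\varepsilon))$. Therefore

$$\omega^2=\frac{\varepsilon\alpha\phi'(0)}{\langle X_0,\phi\rangle}\,(1+o(1)).$$

So $\omega/|\omega|\to1$ and $|\omega|\gg\varepsilon$. The quotient in (9) then tends to $[X_0,\phi]/\langle X_0,\phi\rangle>0$, again a contradiction.

**Step 5: $\operatorname{Re}\omega\to\infty$.** We need two estimates. Let $(A,B)$ solve

$$A'=(1+\varepsilon^2\Omega)B+\varepsilon\,O(|\mathbf U|+|\mathbf W|),\qquad B'=-\Omega A+O(|\mathbf U|+|\mathbf W|),$$

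with $A(0)=i\varepsilon B(0)$, $\operatorname{Im}\Omega$ bounded and $\operatorname{Re}\Omega\to\infty$. Put $Z=[\Omega/(1+\varepsilon^2\Omega)]^{1/2}$, so that $|Z|\to\infty$ and $\varepsilon|Z|\le1$.

The combinations $A\mp iB/Z$ obey scalar equations with wavenumbers $\pm(\Omega+\varepsilon^2\Omega^2)^{1/2}$, whose imaginary parts are bounded. Their sources are $O((|\mathbf U|+|\mathbf W|)/|Z|)$. Integration gives

$$|Z|\sup(|A|+\varepsilon|B|)\le C\big(|B(0)|+\|\mathbf U\|+\|\mathbf W\|\big).\tag{10}$$

This applies to $(U,Q)$ with $\Omega=\omega$.

Next, integrate $\operatorname{Re}(W^*S)'$. The boundary terms vanish, so

$$\operatorname{Re}\omega\,\|W\|^2+(1-\varepsilon^2\operatorname{Re}\omega)\|S\|^2\le C(\|\mathbf U\|+\|\mathbf W\|)\|\mathbf W\|.\tag{11}$$

Hence $\|\mathbf W\|\le C\|\mathbf U\|/m$ whenever $m=\min(\operatorname{Re}\omega,\ \varepsilon^{-2}-\operatorname{Re}\omega)\to\infty$.

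Suppose first that $\operatorname{Re}\omega\le\varepsilon^{-2}/2$. Then (7) and (11) bound $\|S\|$ and $\|S'\|$ by $C\|\mathbf U\|$, so $B_W\le C\|\mathbf U\|^2$. By (10), $B_U\ge c|Z|^2\|\mathbf U\|^2$. Thus $B_W=o(B_U)$ and $\|\mathbf W\|=o(\|\mathbf U\|)$, contradicting (8).

Suppose instead that $\operatorname{Re}\omega>\varepsilon^{-2}/2$. Now $|Z|\ge c/\varepsilon$, and (8) and (10) give

$$\sup|\mathbf U|\le C\varepsilon\|\mathbf W\|,\qquad B_W\le C\|\mathbf W\|^2 .\tag{12}$$

The pair $(A,B)=(\varepsilon S,W/\varepsilon)$ solves the system above with $\Omega=\omega-\varepsilon^{-2}$, and $|B(0)|=|S(0)|$. There are three possibilities.

- If $\operatorname{Re}\Omega\to-\infty$, then (11) contradicts (12).
- If $\operatorname{Re}\Omega\to+\infty$, then (10) contradicts (12).
- If $\Omega$ is bounded, normalize $|S(0)|=1$. Gronwall's inequality and (12) show that $W_\pm$ are bounded in $C^1$ and that $\mathbf U=O(\varepsilon)$. By (7), $U=-Q'/\omega+O(\varepsilon^2)$ and $\varepsilon Q=\varepsilon U'/(1+\varepsilon^2\omega)+O(\varepsilon^2)$. One integration by parts gives $I=O(\varepsilon^2)$, whereas (8) requires $I\ge\varepsilon$.

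Thus, for small $\varepsilon$, every eigenvalue has $\operatorname{Im}\omega<0$.

**Step 6: nonlinear stability.** Fix such an $\varepsilon$. Write the linearized generator as $\mathcal A_0+\mathcal B$, where $\mathcal B$ exchanges the two cores. The resolvent $R_0(\lambda)$ of $\mathcal A_0$ is a compact Volterra operator, uniformly bounded for $\operatorname{Re}\lambda\ge0$.

The two propagation directions are opposite, so integration by parts in the kernel gives $\|R_0\mathcal BR_0\|=O(1/|\lambda|)$. Hence $1-\mathcal BR_0$ has a uniformly bounded inverse for large $|\lambda|$. With Steps 2–5, the full resolvent is bounded on $\operatorname{Re}\lambda\ge0$.

On a Hilbert space this implies exponential decay of the semigroup [13]. The decay also holds on the generator's domain, which is $H^1$ with zero inflow. The nonlinear remainder maps this domain smoothly into itself and is quadratically small. Duhamel's formula completes the proof. ∎

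It remains to find many admissible profiles at the same $\mu$.

**Lemma 2.** *Let $\mu=k^2$, let $j$ be a positive integer with no prime factors other than 2 and 3, and suppose $x_j=j\pi/k<1$. For all large $b$, Eq. (5) has an admissible solution with $j-1$ interior zeros. As $b\to\infty$,*

$$h_\phi=e^{-b(x_j+o(1))},\qquad cb^2\le e^b|\phi'(1)|\le Cb^2 .$$

*Proof.* **Step 1: existence.** Integrate from $x=0$ with positive slope. For small slopes the $j$-th zero is near $x_j<1$. Up to that zero $|\phi|\le k$, because $f\phi^2\le\mu$ at each maximum of $|\phi|$. The slopes for which the $j$-th zero lies below 1 therefore form a bounded open set. At their supremum, this zero is at $x=1$.

**Step 2: the nonlinearity forms a wall.** Put $y=bx$ and $\psi=e^{bx}\phi/b$, so that $V=b^2\psi^2$ and

$$\psi_{yy}-2\psi_y+(1+\mu/b^2)\psi-\psi^3=0 .$$

The maximum principle gives $\psi^2\le1+\mu/b^2$, and the equation then bounds $\psi_y$. Thus

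$$H=\tfrac12\psi_y^2+\tfrac12(1+\mu/b^2)\psi^2-\tfrac14\psi^4$$

is bounded, and $H_y=2\psi_y^2$. Let $\xi_b$ be the first $x$ at which $|\psi|=1/2$, with $\xi_b=1$ if there is none.

For $x<\xi_b$, the function $J=H-\psi\psi_y/2$ is comparable to $\psi^2+\psi_y^2$, and

$$J_y\ge\tfrac32\psi_y^2-\psi\psi_y+\tfrac38\psi^2\ge cJ .$$

Hence $V\le Cb^2e^{-cb(\xi_b-x)}$ there.

For $x>\xi_b$ we have $H\ge7/64$, so $\psi_y^2\ge1/8$ wherever $|\psi|\le1/4$. Since $\int\psi_y^2dy$ is bounded, $V\ge b^2/16$ on $(\xi_b,1)$ outside a set of measure $O(1/b)$.

Take a subsequence with $\xi_b\to\xi$. The operators $\mathcal K_\pm=(\mathcal L_\pm+\mu+1)^{-1}$ converge in norm to the Dirichlet resolvent $(1-\partial_x^2)^{-1}$ on $(0,\xi)$, extended by zero. Indeed, for data bounded in $L^2$, the solutions $X$ are bounded in $H^1_0$ and have bounded $\int VX^2$. Every uniform limit therefore vanishes on $(\xi,1)$ and solves the free equation on $(0,\xi)$.

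By Sturm's theorem, the $j$-th eigenvalue of $\mathcal L_-$ is zero, since $\mathcal L_-\phi=0$. This forces $\xi=x_j$. The bounds on $H$ at $x=1$ now give the estimate of $\phi'(1)$.

On compact subsets of $[0,x_j)$ we have $V\to0$ and $\phi/\phi'(0)\to\sin(kx)/k$. So $\phi'(0)\le e^{-b(x_j-o(1))}$. If $\phi'(0)\le e^{-b(x_j+d)}$ for a fixed $d>0$, Gronwall's inequality would keep $V$ small beyond $x_j$, which is impossible. This proves the estimate of $h_\phi$.

**Step 3: bounded frequencies.** Equation (6) is equivalent to

$$X=\mathcal K_+\big((\mu+1)X+\omega Y\big),\qquad Y=\mathcal K_-\big((\mu+1)Y+\omega X\big).$$

Its resolvents and spectral projections thus converge in norm to those of the free problem on $(0,x_j)$. The limiting modes are

$$X=\pm Y=\sin(n\pi x/x_j),\qquad \omega=\pm\mu(n^2/j^2-1),\qquad n\ge1 .$$

Modes of opposite sign share a frequency only if $n_1^2+n_2^2=2j^2$. A sum of two squares divisible by 3 has both terms divisible by 3, and one divisible by 4 has both terms even. Descent therefore gives $n_1=n_2=j$.

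Hence the nonzero limiting eigenvalues are simple, and the nearby eigenvalues of the real problem (6) are simple and real. The limiting double zero is accounted for by $\omega=0$ itself. Indeed, $(0,\phi)$ is an eigenvector, and either $\mathcal L_+$ has a kernel or $(X_0,0)$ is a generalized eigenvector.

Normalized eigenfunctions converge in $C^1$ near $x=0$. Near $x=1$ their derivatives vanish in the limit, as we now show. For $D\in H_0^1$ supported in $(x_j+d,1]$, use $\sup D^2\le2\|D\|\|D'\|$ on the exceptional set of Step 2 to obtain

$$b^2\|D\|^2\le C\int(D'^2+VD^2)\,dx .$$

Multiply (6) by $\sigma^2X$ and $\sigma^2Y$, where $\sigma$ is a smooth cutoff supported there. The norm of $(X,Y)$ on $\{\sigma=1\}$ is then at most $C/b$ times its norm on the support of $\sigma$. Three nested cutoffs make it $O(b^{-3})$ near $x=1$. Since $V=O(b^2)$, it follows that $X'(1),Y'(1)\to0$.

So (a) holds for real $\omega\in(0,\mu]$. Exactly $j-1$ of these modes, $(X_n,Y_n)$ with $n<j$, have $\langle X_n,Y_n\rangle<0$.

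**Step 4: all eigenvalues are real.** We use the Krein-signature count [14]. The operator $\mathcal L_-$ has $j-1$ negative eigenvalues. Since $\mathcal L_+>\mathcal L_-$, the operator $\mathcal L_+$ has at most $j-1$ nonpositive ones.

Modes with different $\omega^2$ are biorthogonal. Hence $\mathcal L_+$ is negative definite on the span of the $X_n$, and $\mathcal L_-$ on the span of the $Y_n$. It follows that $\mathcal L_+$ is invertible and positive on $\{X\perp Y_n,\ n<j\}$, while $\mathcal L_-\ge0$ on $\{Y\perp X_n,\ n<j\}$.

Any eigenfunction with $\omega\ne0,\pm\omega_n$ lies in these subspaces. It therefore satisfies

$$\omega\langle X,Y\rangle>0,\qquad \omega\langle Y,X\rangle\ge0 .$$

Thus $\omega$ is real, and $\langle X,Y\rangle>0$ if $\omega>0$. Also $X_0\perp Y_n$, so $\langle X_0,\phi\rangle=\langle X_0,\mathcal L_+X_0\rangle>0$.

**Step 5: frequencies $\omega\ge\mu$.** With $\tilde Y=-Y$, Eq. (6) reads

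$$X''=(3V-\mu)X+\omega\tilde Y,\qquad \tilde Y''=(V-\mu)\tilde Y+\omega X .$$

For $V=0$, the matrix kernel of the initial-value problem has entries

$$\frac12\left(\frac{\sinh x\sqrt{\omega-\mu}}{\sqrt{\omega-\mu}}\pm\frac{\sin x\sqrt{\omega+\mu}}{\sqrt{\omega+\mu}}\right)>0\qquad(x>0).$$

Since $V\ge0$, Volterra iteration preserves positivity. A nonzero solution vanishing at $x=0$ with $X'(0),\tilde Y'(0)\ge0$ therefore cannot vanish at $x=1$.

Thus every real eigenfunction has $X'(0)Y'(0)>0$, which also makes the eigenspace one-dimensional. By reflection, $X'(1)Y'(1)>0$. Together with the symmetry $(\omega,Y)\to(-\omega,-Y)$, this proves (a).

**Step 6: the last sign.** Normalize $\hat X=X_0/\|X_0\|$ and $\hat\phi=\phi/\|\phi\|$, so that $\mathcal L_+\hat X=c_b\hat\phi$. Testing against a smooth function supported in $(0,x_j)$ shows that $c_b$ is bounded. Solvability of the limiting Dirichlet problem forces $c_b\to0$.

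Hence $\hat X$ and $\hat\phi$ tend to multiples of $\sin kx$, and these are equal because $\langle X_0,\phi\rangle>0$. The cutoff estimate of Step 3 applies to this pair as well. So $[X_0,\phi]>0$, which proves (b). ∎

*Proof of Theorem 1.* Because $\ln3/\ln2$ is irrational, the ratios of consecutive integers of the form $2^m3^n$ tend to 1. We can thus choose $k$ such that $N$ of them satisfy $1-\eta<j\pi/k<1$ and $2k^2/\pi^2$ is not an integer.

Take $\mu=k^2$ and $h=e^{-(1-\eta)b}$. For large $b$, Lemma 2 gives $N$ admissible profiles with $h_\phi<h$ and $e^b|\phi'(1)|>2$. Lemma 1 turns them into stable states with

$$\mathcal T=e^{2b}\phi'(1)^2/h^2+O(\varepsilon)>e^{2(1-\eta)b}.$$

The profile $\phi=0$ gives the off state, with $\mathcal T=O(\varepsilon^2)$. ∎

The $N$ bright states differ in their numbers of nodes, and their switch-down thresholds are exponentially far apart. Their output intensities, however, are all of order $\chi^4/(\gamma\kappa^3)$, and we do not claim that they are well separated.

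To obtain separated levels, we now let the gain exceed the loss and place the Kerr effect in the NIM core.

**Theorem 2.** *Let $\gamma_1=\delta=0$ and $\gamma_2>0$. Fix $\chi_2L\ge0$ and $N\ge1$. Take $R<1$ sufficiently close to 1, and choose $\kappa$ so that*

$$(\kappa/\chi_1)^2e^{(\chi_1-\chi_2)L}=R .$$

*There are constants $c_1,c_2$ such that the following hold for all large $\chi_1L$.*

1. *At the input $|\Psi_0|^2=c_1e^{-\chi_1L}/(\gamma_2L)$ there are $N$ stable states, each with $\mathcal T>e^{2\chi_1L}$. Their transmitted intensities, and also their reflected ones, are in the ratio $1:3:\dots:(2N-1)$, up to errors $O(1-R)+o(1)$.*
2. *Any of these states can be switched to any other by modulating the input for a time $3L$, at intensities below $c_2e^{-\chi_1L}/(\gamma_2L)$.*
3. *Without input, every solution decays exponentially.*

The proof shows that the uniform coupler acts as Ikeda's ring cavity [15]. Overlapping resonances of that cavity were studied in Refs. [16,17], and the abundance of attractors in weakly dissipative maps is familiar from Ref. [18]. The task here is to control the full equations (1) and (2).

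*Proof.* **Step 1: exact reformulation.** Measure $z$ and $t$ in units of $L$. Put $a=\chi_1L$, $\beta=\chi_2L$ and $\rho=Re^\beta$. Define $w$ and $F$ by

$$w=\sqrt{\gamma_2L}\,\Psi_-,\qquad ae^{-a(1-x)}F=i\kappa L\sqrt{\gamma_2L}\,\Psi_+ .$$

Then

$$F_t+F_x=-\rho ae^{-ax}w,\qquad w_t-w_x=(i|w|^2-\beta)w+ae^{-a(1-x)}F .$$

With $h=F(0,t)$, we have $|\Psi_0|^2=|h|^2e^{-a}/(\rho\gamma_2L)$ and $\mathcal T=e^{2a}|F(1)/h|^2$.

Along backward characteristics, set $v(y,s)=w(1-y,s+y)$ and $\mathcal F(y,s)=F(1-y,s+y)$. This gives

$$v_y=(i|v|^2-\beta)v+ae^{-ay}\mathcal F,\qquad v(0,s)=0,\tag{13}$$

$$\mathcal F(y,s)=h(s+2y-1)-\rho\int_0^{1-y}ae^{-a\xi}\,v(1-\xi,\ s+2y+2\xi-2)\,d\xi .\tag{14}$$

The right side of (14) involves only the characteristics in $[s-2,s]$.

Let $n(s)=\sup_y|\mathcal F(y,s)|$. Equation (13) gives $|v|\le e^{-\beta y}\,n(s)\,a/(a-\beta)$. Hence

$$n(s)\le\sup|h|+R\Big(\frac a{a-\beta}\Big)^2\sup_{[s-2,s]}n .\tag{15}$$

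For large $a$ the last coefficient is below 1. This proves statement 3 and bounds $\mathcal F$ uniformly in $a$.

Let $\Phi_y$ be the flow of (13) without its source, and let $E(s)=\int_0^1ae^{-ay}\mathcal F\,dy$. Gronwall's inequality gives

$$v(y,s)=\Phi_y(E(s))+O(e^{-ay}+1/a).\tag{16}$$

Explicitly, $\rho\Phi_1(E)=Re^{i\ell|E|^2}E$, where $\ell=\int_0^1e^{-2\beta y}dy$.

**Step 2: the limiting map.** Consider $M(E)=h-Re^{i\ell|E|^2}E$, with $\ell h^2=2\pi N(1-R)^2$. Write $\varphi=\ell|E|^2=(2j-1)\pi+\vartheta$. Fixed points correspond to roots of

$$\varphi\big[(1-R)^2+4R\sin^2(\vartheta/2)\big]=2\pi N(1-R)^2 .$$

For each $j=1,\dots,N$ there is a root with $0<\vartheta=O(1-R)$. Call the fixed point $E_j$.

The real Jacobian $DM(E_j)$ has determinant $R^2$ and trace $2R(\cos\vartheta-\varphi\sin\vartheta)$. For $R$ near 1, the trace lies in $(-2R,2R)$. The Jacobian is therefore similar to $R$ times a rotation, and it has norm $R$ in a suitable Euclidean norm $|\cdot|_j$.

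**Step 3: contraction.** In the supremum norm built from $|\cdot|_j$, take the ball of radius $d$ around

$$\mathcal F_j^0(y)=h-\rho\big(1-e^{-a(1-y)}\big)\Phi_1(E_j).$$

For $\mathcal F$ in this ball, (16) gives $v=\Phi_y(E_j)+O(d+e^{-ay}+1/a)$.

The difference of two such solutions of (13) obeys a linear equation. Its propagator from $y'$ to $1-\xi$ is $D\Phi_1(E_j)+O(d+\xi+y'+1/a)$. In (14) this propagator is integrated against the positive weight $a^2e^{-a(\xi+y')}$, whose mass is at most 1.

Since $-\rho D\Phi_1=DM$, the right side of (14) is Lipschitz on the ball, with constant

$$R'=R+O(d+1/a).$$

Fix $d$, independently of $a$, so that $R'<1$ for large $a$. By (16), the right side of (14) moves $\mathcal F_j^0$ by only $O(1/a)$. It therefore has a time-independent fixed point $\mathcal F_j=\mathcal F_j^0+O(1/a)$.

A solution within $d/2$ of $\mathcal F_j$ on an $s$-interval of length 2 stays there. Its distance from $\mathcal F_j$ shrinks by the factor $R'$ on each later such interval. Small initial perturbations meet this condition by continuous dependence, so the state is stable.

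Finally, $F(1)\to E_j$ and $|w(0)|\to e^{-\beta}|E_j|$ as $a\to\infty$, and

$$\frac{|E_j|^2}{h^2}=\frac{2j-1+O(1-R)}{2N(1-R)^2}>1 .$$

This proves statement 1.

**Step 4: switching.** Choose a smooth path $E^0(s)$, equal to $E_i$ for $s\le0$ and to $E_j$ for $s\ge1$. Starting from state $i$, apply the input

$$h(s-1)=E^0(s)+\rho\Phi_1\big(E^0(s-2)\big).$$

It differs from the holding value only for $0<s<3$, and it is bounded independently of $a$.

Insert (14) into the definition of $E(s)$. By (15), only $y,\xi\le a^{-1/2}$ contribute as $a\to\infty$. Induction over unit intervals of $s$, using (16), then gives $E(s)=E^0(s)+o(1)$ uniformly for $s\le5$.

By (14), $\mathcal F=\mathcal F_j+o(1)$ uniformly for $3\le s\le5$. Step 3 now gives convergence to state $j$, which proves statement 2. ∎

In the units $\kappa=\gamma_2=1$ of Ref. [3], the holding and switching intensities in Theorem 2 are $O(e^{-a/2}/a)$, while the amplification exceeds $e^{2a}$.

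In summary, ADCs with gain and loss support stable multistability of any order, at arbitrarily low input and arbitrarily high amplification, below the lasing threshold. With identical Kerr coefficients and balanced gain and loss, the amplification is optimal on the logarithmic scale. With a linear amplifying core, the device is an $N$-level memory with equally spaced outputs and direct switching between levels. Both results are asymptotic, and we have not estimated the smallest $\kappa L$ and $\chi_1L$ that suffice. Gain saturation, material dispersion and noise lie outside the model.
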